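# Constructing Carrollian Conformal Field Theories from Residues at Null Infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a version of null reduction that always produces off-shell Carrollian conformal actions, and we prove a converse. The action is the residue, at null infinity, of a Poincaré invariant Lagrangian in one higher dimension. This yields the electric and magnetic sectors, a hierarchy of further scalar sectors, and Carrollian conformal Yang–Mills theories in every dimension $d\ge4$. Conversely, we show that a local Carrollian conformal vertex, with any number of fields and derivatives, is such a residue when one of its fields has non-exceptional scaling dimension. For a scalar field we find the exceptional dimensions exactly and give an explicit basis of the vertices. After one compensator is introduced, every polynomial Carrollian conformal action is a residue, for all spins and scaling dimensions.

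## 1 Introduction

The Carroll group is the contraction of the Poincaré group at vanishing speed of light [1], and it acts naturally on null hypersurfaces [2]. Its conformal extension is closely tied to the BMS group [3]. For this reason Carrollian conformal field theories are studied as candidate duals of gravity in flat space; see [4] for reviews.

Explicit actions have been found in several ways. Contraction of a relativistic theory gives an electric and a magnetic sector [5]. Intrinsic constructions give conformal scalar actions with up to two derivatives [6, 7]. Chen, Liu, Sun and Zheng [8] obtained Carrollian actions by restricting Bargmann invariant actions to a null hyperplane, and their method has been developed for light-cone gauge theories [9] and fermions [10].

The reduction of [8] guarantees Carroll invariance but not conformal invariance. The latter was checked there for the free scalar and for electromagnetism in $d=4$. Carrollian Yang–Mills actions are likewise known to be conformal in $d=4$ [11]. To our knowledge, there has been no construction that is automatically conformal and covers both sectors, and no result saying which conformal theories a reduction can reach.

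In this paper we address both questions. We regard the null hyperplane $v=0$ as null infinity of Minkowski space, and take the coefficient of $1/v$ in a Poincaré invariant Lagrangian density. The results are the following.

1. Every such residue is a Carrollian conformal action, and it inherits the gauge symmetries of its parent (Theorem 1).
2. The residues give an explicit basis of the invariant vertices that have a scalar leg of dimension $\Delta\notin\{\frac{d-1}{2}-r,\,-r:\ r=0,1,\dots\}$, provided the total dimension of the other legs is positive or non-integer (Theorem 2). None of the excluded values can be allowed.
3. A vertex with a leg of any spin and $2\Delta\notin\mathbb Z$ is a residue (Theorem 3). With one compensator, no condition is needed (Theorem 4).

Several ingredients come from earlier work. Massless fields with non-radiative falloffs were analysed by Bekaert and Oblak [12]. Closest to our construction, Bekaert, Campoleoni and Pekar [13] realised the solution space of the free Carrollian conformal scalar as a quotient of the solution space of a Minkowski scalar with such a falloff. Our first example is an off-shell form of their realisation. The invariance of the coefficient of a logarithmic divergence is familiar in anti-de Sitter space [14], and divergences at null infinity are studied in [15]. Our converse is analogous to the completeness theorems of conformal invariant theory [16]. Its proof uses the collinear subgroup [17] and weight-shifting operators [18].

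Section 2 describes the symmetry and the class of actions. Section 3 gives the construction and applies it to free scalars, and Section 4 applies it to gauge fields. Section 5 proves the converse and classifies scalar theories. Section 6 contains some discussion. The representation theory and the computation of correlators are in the appendices.

**Convention:** We take $d\ge3$. Bargmann coordinates are $x^\alpha=(u,x^i,v)$ and Carrollian coordinates are $x^\mu=(u,x^i)$, with $i=1,\dots,d-1$. We write $\mathbb N=\{0,1,2,\dots\}$. The coefficient of $v^m$ in a formal series $f$ is $[f]_m$, and $\operatorname{Res}f=[f]_{-1}$. Total derivatives in $x^\mu$ are discarded.

## 2 Carrollian conformal symmetry

### 2.1 Carrollian conformal symmetry from Bargmann space

Flat Bargmann space has the metric $G=2\,du\,dv+dx^idx^i$ and the null vector $\xi=\partial_u$. Its conformal Killing vectors satisfy $\partial_\alpha\zeta_\beta+\partial_\beta\zeta_\alpha=2\sigma G_{\alpha\beta}$ and span $\mathfrak{so}(d+1,2)$. Let $\mathfrak g$ be the subalgebra spanned by

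$$
\begin{gathered}
P_\mu=\partial_\mu,\qquad J_{ij}=x_i\partial_j-x_j\partial_i,\qquad B_i=x_i\partial_u-v\partial_i,\\
D=x^\alpha\partial_\alpha,\qquad K_\mu=2x_\mu x^\alpha\partial_\alpha-x^\alpha x_\alpha\partial_\mu ,
\end{gathered}\tag{2.1}
$$

where $x_u=v$. The factor $\sigma$ is $1$ for $D$, $2x_\mu$ for $K_\mu$, and zero otherwise. All these vectors obey

$$\zeta^v=\sigma v .\tag{2.2}$$

They are therefore tangent to $v=0$, where they become the generators of the global Carrollian conformal algebra. The generator $K_u$ is called $K_0$ in [8].

By (2.2), $\mathfrak g$ also preserves the metric

$$g=\frac{G}{v^2}=2\,dX^udX^v+dX^idX^i,\qquad X^u=u+\frac{\vec x^{\,2}}{2v},\quad X^i=\frac{x^i}{v},\quad X^v=-\frac1v .\tag{2.3}$$

This metric is flat, $\mathfrak g$ is its Poincaré algebra, and $v=0$ is part of its null infinity.

### 2.2 Representations and actions

A field $\Phi$ of dimension $\Delta\in\mathbb R$ takes values in a finite-dimensional Lorentz representation $W$, with generators $\Sigma^{\alpha\beta}$. It transforms as a conformal primary of Bargmann space,

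$$\delta_\zeta\Phi=\Big(\zeta^\alpha\partial_\alpha+\Delta\sigma+\tfrac12\partial_{[\alpha}\zeta_{\beta]}\Sigma^{\alpha\beta}\Big)\Phi,\qquad \Phi=\sum_{k\ge0}v^k\phi_k(u,\vec x).\tag{2.4}$$

The Carrollian fields are the coefficients $\phi_k$. For $\zeta\in\mathfrak g$, the variation of $\phi_k$ involves only the $\phi_j$ with $j\le k$. For a scalar, for example,

$$\delta_{B_i}\phi_k=x_i\partial_u\phi_k-\partial_i\phi_{k-1},\qquad \delta_{K_u}\phi_k=-\vec x^{\,2}\partial_u\phi_k+2(x^i\partial_i+\Delta+k-1)\phi_{k-1}.\tag{2.5}$$

The pair $(\phi,\pi)=(\phi_0,\phi_1)$ is the staggered module of [8]. Longer $K_u$ chains have been studied abstractly in [19].

This setting includes all finite-dimensional chain and net multiplets [20] with integer or half-integer spins. The boosts act nilpotently on such a multiplet, so it is a rational module of the stabiliser $H$ of a null vector in $\mathrm{Spin}(d+1,\mathbb C)$. The orbit of that vector is quasi-affine. By [21], every finite-dimensional rational $H$-module then embeds in a finite-dimensional module of the whole group. The multiplet can thus be taken to be a set of components of $\phi_0$.

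By an *action* we mean $S=\int d^dx\,L$, where $L$ is a polynomial with constant coefficients in finitely many $\phi_k$, belonging to one or several fields, and in their $\partial_\mu$ derivatives. It is *Carrollian conformal* if $\delta_\zeta L$ is a total derivative for all $\zeta\in\mathfrak g$.

Since (2.4) is linear, the parts of $S$ of fixed degree in each field are separately invariant. Polarising such a part gives an invariant functional that is linear in each of $n$ independent fields. We call it a *vertex* with $n$ *legs*. The original part is recovered by identifying the legs again.

## 3 Construction of Carrollian conformal scalar theories

### 3.1 Construction of the actions

To a field $\Phi$ of any spin we assign the Minkowski field whose components in the frame $e_\alpha=v\partial_\alpha$ are

$$\psi=v^\Delta\Phi .\tag{3.1}$$

By (2.2), $\zeta(v^\Delta)=\Delta\sigma v^\Delta$. Hence for $\zeta\in\mathfrak g$ the law (2.4) is the ordinary Poincaré transformation of $\psi$. The dimension $\Delta$ only fixes the falloff.

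Let $\mathcal L$ be a Lorentz scalar, polynomial in the fields $\psi$ and their covariant derivatives with respect to $g$. We call it a *parent Lagrangian*. Since $\sqrt{-g}=v^{-d-1}$, we define its *residue* by

$$S_{\mathcal L}=\int d^dx\ \operatorname{Res}\big(v^{-d-1}\mathcal L\big).\tag{3.2}$$

This is the coefficient of $-\log\epsilon$ in the parent action cut off at $v=\epsilon$. When the pole is simple, it amounts to inserting $\delta(v)$ as in [8].

**Theorem 1.** *For every parent Lagrangian, $S_{\mathcal L}$ is a Carrollian conformal action. It is also invariant under every local symmetry of the parent that preserves the expansions (3.1).*

*Proof.* In the frame $e_\alpha$, a covariant derivative is $v\partial_\alpha$ plus a constant matrix. Consider a monomial in fields of dimensions $\Delta_a$, and put $N=d-\sum_a\Delta_a$. It contributes to $v^{-d-1}\mathcal L$ a power series multiplied by $v^{-N-1}$. Its residue vanishes unless $N\in\mathbb N$, and then it involves only the $\phi_k$ with $k\le N$. So $S_{\mathcal L}$ is an action in the sense of Section 2.2.

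A symmetry of the parent changes $v^{-d-1}\mathcal L$ by a divergence $\partial_\alpha V^\alpha$. For $\zeta\in\mathfrak g$ we have $V^\alpha=\zeta^\alpha v^{-d-1}\mathcal L$. The $v$-derivative of a series in powers of $v$ has no residue, so

$$\operatorname{Res}\partial_\alpha V^\alpha=\partial_\mu\operatorname{Res}V^\mu.\tag{3.3}$$

This is a total derivative. ∎

Equation (3.3) also allows us to integrate by parts in the parent.

### 3.2 Free scalar theories

The wave operator of $g$ is $\Box=v^2\Box_G-(d-1)v\partial_u$, with $\Box_G=2\partial_u\partial_v+\vec\partial^{\,2}$. For a power series $f$,

$$\Box(v^wf)=v^{w+1}\big[(2w-d+1)\partial_uf+v\,\Box_Gf\big].\tag{3.4}$$

We first take the canonical dimension $\Delta=\frac{d-2}{2}$, for which $\Box\psi=v^{d/2}(-\partial_u\Phi+v\Box_G\Phi)$.

#### Electric sector

The parent $-\frac12(\Box\psi)^2$ has a simple pole, and its residue is

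$$S_E=-\frac12\int d^dx\,(\partial_u\phi)^2 .\tag{3.5}$$

#### Magnetic sector

The parent $\frac12\psi\Box\psi$ has a double pole, with

$$\operatorname{Res}\ \tfrac12v^{-2}\Phi\,(-\partial_u\Phi+v\Box_G\Phi)=\tfrac12\Big[-\partial_u(\phi\pi)+\phi\big(2\partial_u\pi+\vec\partial^{\,2}\phi\big)\Big].$$

Therefore

$$S_M=-\frac12\int d^dx\,\big(2\pi\partial_u\phi+\partial_i\phi\,\partial_i\phi\big).\tag{3.6}$$

These are the two actions of [8]. Both now have Poincaré invariant parents, and their conformal invariance needs no separate check.

#### Higher sectors

For even $N$ and $\Delta=\frac{d-N}{2}$, we obtain $N+1$ quadratic actions

$$S_k=\frac12\int d^dx\ \operatorname{Res}\big(v^{-d-1}\psi\,\Box^k\psi\big),\qquad k=0,\dots,N .\tag{3.7}$$

The action $S_k$ contains $\phi_0,\dots,\phi_{N-k}$. For $N=2$ we have $S_2=-S_E$ and $S_1=S_M$, while $S_0=\frac12\int(\pi^2+2\phi\phi_2)$ comes from a Minkowski mass term.

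### 3.3 Correlators

The kinetic operators of (3.7) are inverted in Appendix C. For $a,b\le N-k$, the correlator $\langle\phi_a(x)\phi_b(0)\rangle$ is the coefficient of $v_1^av_2^b$ in

$$i\exp\Big(-\frac{(v_1-v_2)\vec\partial^{\,2}}{2\partial_u}\Big)\sum_{p+q=N-k}\frac{v_1^p\,v_2^q}{c_{k,p}}\ \partial_u^{-k}\delta^{(d)}(x),\qquad c_{k,p}=\prod_{j=0}^{k-1}(2p+2j+1-N).\tag{3.8}$$

We use the prescription $\partial_u^{-m}\delta(u)=u^{m-1}\operatorname{sgn}(u)/\big(2(m-1)!\big)$ for $m\geq1$.

In the magnetic sector the sum over $p,q$ is $v_1-v_2$, and

$$\langle\phi\phi\rangle=0,\qquad\langle\phi\pi\rangle=-\tfrac i2\operatorname{sgn}(u)\,\delta^{(d-1)}(\vec x),\qquad\langle\pi\pi\rangle=\tfrac i2|u|\,\vec\partial^{\,2}\delta^{(d-1)}(\vec x).$$

These agree with [8]. There the generating function was matched to a Bargmann correlator up to a divergent factor, whereas (3.8) is finite.

## 4 Carrollian conformal gauge theories

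A gauge potential has $\Delta=1$, so its coordinate components $A_\alpha$ are power series in $v$. We take the gauge parameter to be a power series too. In this section indices are raised with $G$, and $\mathcal D_\alpha$ is the gauge covariant derivative.

#### Electric sector

The Minkowski Yang–Mills current has components $v\big[(3-d)F_{u\beta}+v\mathcal D^\alpha F_{\alpha\beta}\big]$. Taking $-\frac12$ times its square as the parent gives

$$S_E=-\frac12\int d^dx\ \operatorname{tr}\Big[\big((3-d)F_{u\beta}+v\mathcal D^\alpha F_{\alpha\beta}\big)^2\Big]_{d-4}.\tag{4.1}$$

In $d=4$ this is the electric action $-\frac12\int\operatorname{tr}F_{ui}F_{ui}$.

#### Magnetic sector

The Yang–Mills density of $g$ is $-\frac14v^{3-d}\operatorname{tr}F_{\alpha\beta}F^{\alpha\beta}$. Its residue is

$$S_M=-\frac14\int d^dx\ \operatorname{tr}\Big[F_{ij}F_{ij}+4F_{ui}F_{vi}-2F_{uv}F_{uv}\Big]_{d-4}.\tag{4.2}$$

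For $d=4$ and an abelian group this is the magnetic action of [8].

By Theorem 1, (4.1) and (4.2) are gauge invariant and Carrollian conformal in every $d\ge4$, including odd $d$. The action (4.2) is never trivial. The coefficient $[A_i]_{d-3}$ enters it only through the term $-(d-3)\operatorname{tr}\,[A_i]_{d-3}[F_{ui}]_0$, and so imposes $[F_{ui}]_0=0$.

In the same way, a $p$-form potential of dimension $p$ with field strength $F$ has the conformal Lagrangian $[F^2]_{d-2p-2}$ for every $d\ge2p+2$.

## 5 Completeness of the construction

We will use one observation twice.

> $(*)$ Suppose a local multilinear expression in the fields $\psi$, with coefficients smooth on $v>0$, transforms as a Minkowski tensor under $\mathfrak g$. Then it is a Lorentz covariant polynomial in the $\psi$ and their covariant derivatives.

Indeed, in the coordinates (2.3) the translations force the coefficients to be constant, and the Lorentz generators force them to be invariant.

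### 5.1 Vertices with a scalar leg

Consider vertices with one scalar leg $\Phi$ of dimension $\Delta$, and $n-1\ge1$ further legs of any spins and total dimension $\Delta'$. Dilatation invariance requires $N=d-\Delta-\Delta'\in\mathbb N$, which we assume.

Let $\mathcal T$ be the space of constant-coefficient differential polynomials on Bargmann space that are linear in each of the $n-1$ further legs. It is a module for $\mathfrak{so}(d+1,2)$, with dimensions in $\Delta'+\mathbb N$. We call $E\in\mathcal T$ a *Carrollian scalar primary* of dimension $w$ if

$$\delta_\zeta E=(\zeta^\mu\partial_\mu+w\sigma)E\quad\text{on }v=0,\qquad\text{for all }\zeta\in\mathfrak g .\tag{5.1}$$

Choose a basis of the ordinary conformal primaries $O_{\alpha_1\dots\alpha_\ell}$ in $\mathcal T$ that are symmetric and traceless, and call their dimensions $\Delta_O$. Appendix A proves the following.

**Lemma.** *If $\Delta'$ is positive or non-integer, the operators $\partial_u^kO_{u\dots u}$, $k\in\mathbb N$, form a basis of the Carrollian scalar primaries in $\mathcal T$.*

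By $(*)$, $\tilde O=v^{\Delta_O}O$ is a Poincaré covariant polynomial in the Minkowski fields. We may therefore form the residues

$$S_{O,k}=\int d^dx\ \operatorname{Res}\Big(v^{-d-1}\,\psi\ \Box^k\,\nabla^{\alpha_1}\cdots\nabla^{\alpha_\ell}\tilde O_{\alpha_1\dots\alpha_\ell}\Big).\tag{5.2}$$

The set of exceptional dimensions is

$$\Lambda=\Big(\tfrac{d-1}{2}-\mathbb N\Big)\cup(-\mathbb N).\tag{5.3}$$

**Theorem 2.** *Let $\Delta\notin\Lambda$, and let $\Delta'$ be positive or non-integer. Then the $S_{O,k}$ with $\Delta_O+k\le d-\Delta$ form a basis of the Carrollian conformal vertices. In particular, every such vertex is a residue.*

*Proof.* We show that the top coefficient of a vertex is a Carrollian primary, and that it can be removed by subtracting residues.

*The top coefficient.* After integration by parts, a nonzero vertex takes the unique form

$$S=\int d^dx\sum_{j=0}^r\phi_jE_j,\qquad E_j\in\mathcal T,\quad E_r\neq0 .\tag{5.4}$$

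By (2.2) and (2.4), $\delta_\zeta\phi_j$ equals $(\zeta^\mu\partial_\mu+(\Delta+j)\sigma)|_{v=0}\,\phi_j$ plus terms containing $\phi_0,\dots,\phi_{j-1}$. The coefficient of $\phi_r$ in $\delta_\zeta S=0$ is therefore

$$\delta_\zeta E_r-\partial_\mu(\zeta^\mu E_r)+(\Delta+r)\sigma E_r=0 .$$

On $v=0$ we have $\partial_\mu\zeta^\mu=(d+1)\sigma-\partial_v\zeta^v=d\,\sigma$. So $E_r$ satisfies (5.1) with $w=d-\Delta-r$. By the Lemma, it is a combination of the $\partial_u^kO_{u\dots u}$ with

$$\Delta_O+k=d-\Delta-r .\tag{5.5}$$

*The top coefficient of $S_{O,k}$.* Let $t$ be a symmetric traceless tensor of rank $\ell$. Its divergence is conformally covariant at dimension $w_*=d+\ell-1$. In frame components this says that $\nabla\cdot(v^{w_*}t)=v^{w_*+1}\partial\cdot t$. Replacing $t$ by $v^{w-w_*}t$ and using $\partial^\alpha v=\xi^\alpha$ gives

$$\nabla^\alpha(v^wt_{\alpha\beta\dots})=v^w\big[(w-d-\ell+1)\,t_{u\beta\dots}+v\,\partial^\alpha t_{\alpha\beta\dots}\big].\tag{5.6}$$

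Applying (5.6) $\ell$ times and then (3.4) $k$ times, we find

$$\Box^k\nabla^{\alpha_1}\cdots\nabla^{\alpha_\ell}\tilde O_{\alpha_1\dots\alpha_\ell}=v^{\Delta_O+k}\big[C_{O,k}\,\partial_u^kO_{u\dots u}+\mathcal O(v)\big],$$

$$C_{O,k}=\prod_{j=0}^{\ell-1}(\Delta_O-d-j)\ \prod_{j=0}^{k-1}(2\Delta_O+2j-d+1).\tag{5.7}$$

Hence $S_{O,k}$ has the form (5.4), with $r$ given by (5.5) and $E_r=C_{O,k}\,\partial_u^kO_{u\dots u}$.

By (5.5), a factor in the first product of (5.7) vanishes only if $\Delta=-(r+k+j)$. A factor in the second vanishes only if $\Delta=\frac{d-1}{2}-(r+k-1-j)$, where $j\le k-1$. Both values lie in $\Lambda$, so $C_{O,k}\ne0$.

*Induction.* We can now subtract from $S$ a combination of the $S_{O,k}$ that cancels $E_r$. The remainder is invariant by Theorem 1 and has smaller $r$. After finitely many steps it vanishes, so the $S_{O,k}$ span.

In a linear relation among the $S_{O,k}$, the terms with largest $r$ would give a relation among the $\partial_u^kO_{u\dots u}$. The Lemma excludes this. ∎

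### 5.2 Exceptional dimensions

For every $\Delta\in\Lambda$ there is an invariant vertex with $\Delta'>0$ that is not the residue of any parent for the same fields.

**Case $\Delta=\frac{d-1}{2}-r$.** Let the second leg be a scalar $\Phi'$ of dimension $\frac{d-1}{2}$. The vertex $\int\phi_0\,\partial_u^{r+1}\phi_0'$ is invariant, since $\partial_u^{r+1}\phi'_0$ is a Carrollian scalar primary of dimension $d-\Delta$.

Up to a divergence, any bilinear parent is $\psi\,p(\Box)\psi'$ for a polynomial $p$. Take $\Phi'=f(u)$, and take $\Phi$ independent of $v$. Then $\Box\psi'=0$ by (3.4), so the residue is $p(0)\int\phi_{r+1}f=0$. The vertex, however, equals $\int\phi_0f^{(r+1)}$, which does not vanish in general.

**Case $\Delta=-r$.** Let the second leg be a vector $Y_\alpha$ of dimension $d$. The vertex $\int\phi_0\,\partial_u^rY_u|_{v=0}$ is invariant for the same reason.

Up to a divergence, any bilinear parent is $\psi\,p(\Box)\nabla\cdot(v^dY)$. Take $Y_u=f(u)$ and $Y_i=Y_v=0$. The parent vanishes by (5.6), while the vertex does not.

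The set $\Lambda$ is therefore optimal. It contains the radiative dimension $\frac{d-1}{2}$, but not the canonical dimension $\frac{d-2}{2}$.

### 5.3 Fields of arbitrary spin and dimension

**Theorem 3.** *A Carrollian conformal vertex is a residue if one of its legs, of any spin, has $2\Delta\notin\mathbb Z$.*

*Proof.* We may complexify and assume that this leg $\Phi$ lies in an irreducible representation $W$. Let $s$ be the first entry of its highest weight.

The polynomial $W$-valued fields of dimension $-s$ contain a finite-dimensional $\mathfrak{so}(d+1,2)$ module $\mathbb W$, formed by the conformal Killing tensors or spinors [18]. Let $z^A$ be a basis of it. Appendix B shows that there are differential operators $\chi_A[\Phi]$ with

$$\Phi=\sum_A\chi_A[\Phi]\,z^A .\tag{5.8}$$

They transform as scalars of dimension $\Delta+s$, with the index $A$ in the dual of $\mathbb W$.

Introduce an independent scalar $\chi$ of dimension $\Delta+s$ and a $W$-valued field $\Phi'$ of dimension $-s$. Their product transforms like $\Phi$, so $S[\chi\Phi',\dots]$ is an invariant vertex. Since $2(\Delta+s)\notin\mathbb Z$, its scalar leg $\chi$ has dimension outside $\Lambda$, and its other legs have non-integer total dimension. By Theorem 2 it is the residue of some $\mathcal L'$. By (5.8), $S$ is then the residue of

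$$\mathcal L=\sum_A\mathcal L'\big(v^{\Delta+s}\chi_A[\Phi],\ v^{-s}z^A,\ \dots\big).$$

The index $A$ is contracted invariantly, so $\mathcal L$ is a local scalar under $\mathfrak g$. By $(*)$ it is a parent Lagrangian. ∎

For a spinor, $s=\frac12$, and (5.8) holds whenever $\Delta\ne\frac d2$ (Appendix B). The proof then also works for $\Delta=\frac{d-1}{2}$, provided the other legs have total dimension greater than $\frac12$, because $\Delta+s=\frac d2\notin\Lambda$. Together with Theorem 2, this shows that *every Carrollian conformal action without linear terms, for scalars of dimension $\frac{d-2}{2}$ and spinors of dimension $\frac{d-1}{2}$, is a residue.*

All remaining cases are reached by a Stueckelberg substitution.

**Theorem 4.** *Let $S[\Phi_a]$ be any Carrollian conformal action without constant term, for fields of arbitrary spins and dimensions $\Delta_a$. Fix $\varepsilon$ with $2\varepsilon\notin\mathbb Z$. Let $\chi$ be a scalar of dimension $\varepsilon$, and let $\Phi_a'$ have dimension $\Delta_a-\varepsilon$. Then $S[\chi\Phi'_a]$ is a residue.*

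*Proof.* The action $S[\chi\Phi'_a]$ is invariant, and each of its vertices has a leg $\chi$. Its dimension lies outside $\Lambda$, and the other legs have total dimension in $d-\varepsilon-\mathbb N$, which is non-integer. Theorem 2 applies to each vertex. ∎

The new action has the gauge symmetry $\chi\to e^{\lambda}\chi$, $\Phi'_a\to e^{-\lambda}\Phi_a'$, and the gauge $\chi=1$ returns $S$. In this gauge the Minkowski compensator is $v^\varepsilon$, whose gradient points along the Bargmann vector $\xi$.

### 5.4 Classification of scalar theories

**Free theories.** Let $\Delta=\frac{d-N}{2}>0$ with $N$ even, so that $\Delta\notin\Lambda$. A scalar conformal family on Bargmann space contains a second primary only if $\Delta\in-\mathbb N$ or $\frac{d+1}{2}-\Delta$ is a positive integer [22]. Neither holds here, so $O$ can only be the field itself. Thus (3.7) is a basis of all quadratic Carrollian conformal actions.

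**Interactions.** Take one real scalar with $\Delta=\frac{d-2}{2}$. A term of degree $n\ge3$ requires $N=d-n\Delta\in\mathbb N$, which leaves

$$(d,n,N)=(3,4,1),\ (3,6,0),\ (4,3,1),\ (4,4,0),\ (6,3,0).$$

For $N=0$ the only term is $\phi^n$.

For $N=1$, a vector primary in (5.2) becomes a multiple of $\partial_\alpha(\Phi^{n-1})$ when the legs are identified. This is not primary, so the multiple is zero. The residue of $\psi\Box\psi^{n-1}$ is proportional to $\phi\,\partial_u\phi^{n-1}$, a total derivative. Only the residue $n\phi^{n-1}\pi$ of $\psi^n$ survives.

In $d=4$, for example, the most general action without linear terms has the Lagrangian

$$L=a_0(\pi^2+2\phi\phi_2)+a_1\big(2\pi\partial_u\phi+\partial_i\phi\,\partial_i\phi\big)+a_2(\partial_u\phi)^2+g_3\,\phi^2\pi+g_4\,\phi^4 .\tag{5.9}$$

**Counting.** Take $n$ distinct scalar legs, with $2\le n\le d+1$, and let one of them have $2\Delta\notin\mathbb Z$. Appendix B shows that the number of independent vertices with $\sum_a\Delta_a=d-N$ is the coefficient of $q^N$ in

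$$\frac{1}{(1-q)^n\,(1-q^2)^{(n-1)(n-2)/2}} .\tag{5.10}$$

## 6 Discussions

We have shown that the residue at null infinity turns any Poincaré invariant Lagrangian into a Carrollian conformal action. The staggered fields of the magnetic sector are the subleading terms of the falloff, and they enter when the pole is not simple. Conversely, the residues exhaust the invariant vertices outside an exceptional set of dimensions, and exhaust all of them once a compensator is allowed.

These results are classical. They concern polynomial actions for fields with the linear transformation law (2.4), and the global Carrollian conformal algebra. Some questions remain open.

- *Gauge invariant parents.* A gauge potential has integer dimension, so our converse for pure gauge theories relies on the compensator. We have not shown that the parent of a gauge invariant action can be chosen gauge invariant.
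- *Supertranslations.* We have not determined which residues are invariant under the full BMS algebra. The basis (5.2) gives a finite list of vertices to test for each set of legs.
- *Gravity.* Identity (3.3) also applies to the Einstein–Hilbert density expanded about (2.3). It would be interesting to identify the resulting Carrollian theories.

## Appendix A. Carrollian primaries from the collinear subgroup

We prove the Lemma. As usual, $\mathfrak{so}(d+1,2)$ acts on $\mathcal T$ through the variations at the origin, and $P_\alpha$ acts as $\partial_\alpha$. The subspace of each dimension is a finite-dimensional Lorentz representation.

By translation covariance, (5.1) holds if and only if $E$ has dimension $w$ and is annihilated by

$$\mathfrak h=\operatorname{span}\{J_{ij},B_i,K_i,K_u\}.$$

Let $\mathcal P\subset\mathcal T$ be the subspace annihilated by $\mathfrak h$.

The generator $K_v$ does not belong to $\mathfrak g$. However, the only nonzero brackets of $P_u$ and $K_v$ with the generators of $\mathfrak h$ are

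$$[P_u,K_i]\propto B_i,\qquad[K_v,B_i]\propto K_i .$$

Thus $P_u$ and $K_v$ preserve $\mathcal P$. So do $D$ and the Lorentz boost in the $uv$ plane. The operators $P_u$ and $K_v$ generate the collinear $\mathfrak{sl}(2)$ [17].

An element of $\mathcal P$ that is annihilated by $K_v$ is annihilated by all $K_\alpha$. It is therefore a component of a conformal primary. It is also annihilated by $B_i$ and $J_{ij}$, so it is a sum of Lorentz highest-weight vectors with weights $(\ell,0,\dots,0)$. These are the components $O_{u\dots u}$ of symmetric traceless tensors. Hence the $O_{u\dots u}$ form a basis of $\mathcal P\cap\ker K_v$.

On the line $\vec x=0$, $v=0$, the law (2.4) reads

$$\delta_{K_v}O_{u\dots u}=2\big(u^2\partial_u+(\Delta_O+\ell)u\big)O_{u\dots u}.$$

Differentiating $k$ times at the origin gives

$$K_v\,\partial_u^kO_{u\dots u}=2k\,(\Delta_O+\ell+k-1)\,\partial_u^{k-1}O_{u\dots u}.\tag{A.1}$$

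Since $\Delta_O\in\Delta'+\mathbb N$, the hypothesis on $\Delta'$ makes this coefficient nonzero for all $k\ge1$.

We now argue by induction on the dimension, which is bounded below. For $E\in\mathcal P$, the element $K_vE\in\mathcal P$ has lower dimension, so it is a combination of the $\partial_u^kO_{u\dots u}$. By (A.1), $K_vE=K_vE'$ for another such combination $E'$. Then $E-E'$ lies in $\mathcal P\cap\ker K_v$ and is a combination of the $O_{u\dots u}$. This proves that the operators span.

For independence, take a linear relation and let $m$ be the largest $k$ occurring in it. Applying $K_v^m$ gives a nontrivial relation among the $O_{u\dots u}$, which is impossible. ∎

## Appendix B. Weight shifting and counting

Let $\mathcal V(\Delta,W)$ be the module of local operators linear in a field of type $(\Delta,W)$. It is a generalised Verma module, and maps between such modules are the same as conformally covariant differential operators. We use three standard facts [23].

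1. The infinitesimal character of $\mathcal V(\Delta,W)$ is a vector, defined up to the Weyl group, which acts by signed permutations. One entry is $\Delta-\frac{d+1}{2}$, and all the others lie in $\frac12\mathbb Z$.
2. The tensor product of a scalar module $\mathcal V(\Delta_0)$ with a finite-dimensional module is filtered by modules $\mathcal V(\Delta_0+w,W')$. There is one for each irreducible Lorentz component $W'$, of dimension $w$, in the finite-dimensional factor.
3. These modules split into direct sums according to generalised infinitesimal characters.

By the first fact, if $2\Delta\notin\mathbb Z$, then $\mathcal V(\Delta+j,W)$ and $\mathcal V(\Delta+j',W')$ have different characters whenever $j\ne j'$ are integers.

**Proof of (5.8).** The map $(\chi_A)\mapsto\sum_A\chi_Az^A$ is conformally covariant. On operators it gives an inclusion

$$\mathcal V(\Delta,W)\hookrightarrow\mathcal V(\Delta+s)\otimes\mathbb W^* .$$

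The image is the member of the filtration in fact 2 that comes from the lowest dimension, $-s$, in $\mathbb W^*$. All other members are of the form $\mathcal V(\Delta+j,W_j)$ with $j\ge1$.

For $2\Delta\notin\mathbb Z$ their characters differ from that of the image, which is therefore a direct summand. The projection onto it defines the operators $\chi_A[\Phi]$. Equation (5.8) states that this projection is a left inverse of the inclusion.

For a spinor there is only one other member, a spinor module of dimension $\Delta+1$. The two quadratic Casimirs differ by

$$(\Delta+1)(\Delta-d)-\Delta(\Delta-d-1)=2\Delta-d .$$

So the projection exists for all $\Delta\neq\frac d2$.

**Proof of (5.10).** Here $2\Delta'\notin\mathbb Z$. The module $\mathcal T$ is filtered by modules $\mathcal V(\Delta'+j,W)$, where $W$ runs over the Lorentz components of the polynomials of degree $j$ in $n-2$ relative momenta $p_a$. Different values of $j$ have different characters. Hence the primaries of dimension $\Delta'+j$ form exactly one copy of this space of polynomials.

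Its symmetric traceless components correspond to the Lorentz invariant polynomials in the $p_a$ and one null vector $\xi$. For $n-1\le d$, Weyl's fundamental theorems [24] show that these are freely generated by the $n-2$ products $p_a\cdot\xi$ and the $(n-1)(n-2)/2$ products $p_a\cdot p_b$. The primaries $O$ are thus counted by

$$(1-q)^{-(n-2)}(1-q^2)^{-(n-1)(n-2)/2}.$$

By (5.5), $j+k+r=N$. The sums over $k$ and $r$ supply the remaining factor $(1-q)^{-2}$.

## Appendix C. Correlators of the free scalar theories

We work in momentum space at nonzero frequency, where $\partial_u$ is invertible. Put $\theta=v\partial_v$ and $R=v\vec\partial^{\,2}/(2\partial_u)$. Since $e^{-R}\theta e^R=\theta+R$,

$$\Box=v(2\theta-d+1)\partial_u+v^2\vec\partial^{\,2}=e^{-R}\ v(2\theta-d+1)\partial_u\ e^{R}.\tag{C.1}$$

Define $\hat\Phi=e^R\Phi=\sum_pv^p\hat\phi_p$, which is a triangular change of variables. The operator $R$ is antisymmetric under integration by parts in $x^\mu$, so the exponentials cancel in (3.7). Using $2\Delta-d+1=1-N$, we obtain

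$$S_k=\frac12\sum_{p+q=N-k}c_{k,p}\int d^dx\ \hat\phi_q\,\partial_u^k\hat\phi_p .\tag{C.2}$$

For even $N$, each $c_{k,p}$ is a product of odd integers and is nonzero. Also $c_{k,q}=(-1)^kc_{k,p}$, so the kernel is symmetric. The Gaussian integral with weight $e^{iS_k}$ gives

$$\langle\hat\phi_p(x)\hat\phi_q(0)\rangle=\frac{i\,\delta_{p+q,\,N-k}}{c_{k,p}}\ \partial_u^{-k}\delta^{(d)}(x).$$

Substituting $\Phi=e^{-R}\hat\Phi$ at both points, and noting that $\partial_u$ changes sign at the second point, gives (3.8).
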